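# Sharp rates, total-variation expansions and large deviations for STIT tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreiber and Thäle proved that the total surface area of a STIT tessellation has a Gaussian limit in the plane and exhibited non-Gaussian limits in higher dimensions. They conjectured that the planar convergence is logarithmically slow. We prove this conjecture and find the exact speed of convergence, in total variation, in every dimension. The results hold for every convex window, directional distribution and directional weight. In the plane we obtain a complete Edgeworth expansion and the optimal rate in the functional limit theorem. We also show that the lower tail is governed by a Cheeger constant of the window.

## 1. Setting and results

### The model

Let $d\ge2$. A *body* is a compact convex subset of $\mathbb R^d$ with interior points. We write $|\cdot|$ for the Euclidean norm and for volume in the appropriate dimension.

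Let $\mathcal R$ be an even probability measure on $S^{d-1}$ whose support spans $\mathbb R^d$. Let $\Lambda(dH)=dH$ be the image of $\mathcal R(du)\,dr$, $r\in\mathbb R$, under $(u,r)\mapsto H(u,r)=\{x:\langle x,u\rangle=r\}$. Write $[K]$ for the set of hyperplanes meeting $K$, and $b(K)=\Lambda([K])$. For the segment from $x$ to $y$, $b$ equals $\|x-y\|$, where $\|x\|=\int|\langle x,u\rangle|\,\mathcal R(du)$ is a norm.

The STIT process $Y_t(K)$ of Nagel and Weiss [1] starts with the single cell $K$. Independently of the other cells, each cell $J$ is cut by $H\in[J]$ into two cells $J^\pm$ at rate $dH$.

Fix an even bounded measurable weight $\zeta$ on $S^{d-1}$ with $\int\zeta^2d\mathcal R>0$. Multiplying it by a constant, we assume
$$|\zeta|\le1,\qquad a:=\int\zeta\,d\mathcal R\ge0 .$$
For $H=H(u,r)$ put $\zeta(H)=\zeta(u)$ and $\phi(J,H)=\zeta(H)|J\cap H|$. Let $S_t(K)$ be the sum of $\phi$ over all cuts up to time $t$. For $\zeta\equiv1$ this is the total surface area. Put
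$$M_t(K)=S_t(K)-at|K|,\qquad V_t(K)=\operatorname{Var}M_t(K).$$
We fix a body $W$, the window, and omit the argument $K$ when $K=W$. The scaling property reads
$$M_t(\lambda K)\overset{d}{=}\lambda^{d-1}M_{\lambda t}(K).\tag{1}$$
So letting $t\to\infty$ is equivalent to observing $Y_1$ in the growing window $tW$. Finally, put
$$v=\int\zeta(u)^2\int_{u^\perp}e^{-\|y\|}\,dy\,\mathcal R(du),\qquad \omega=v|W| .$$

### Previous results

The best limit theorems I know for $M_t$ are those of Schreiber and Thäle ([2, §5], published in [3]).

* For $d=2$, $M_t/\sqrt{\omega\log t}$ converges weakly to a standard normal variable $\mathcal N$, and a functional version holds. No rate is proved. The remark closing [2, §5.2] conjectures that the rate is logarithmic.
* For $d\ge3$, $M_t$ converges almost surely and in $L^2$ to a variable $\Xi$. They prove that $\Xi$ is non-Gaussian for axis-parallel cuts in a cube, and announce this in general.

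The companion papers [4, 5] transfer these results to planar vertex counts and, in the isotropic case, to intrinsic volumes, again with non-Gaussian limits for $d\ge3$. Martínez and Nagel [6] give variance bounds and ergodic theorems for general additive functionals. I know of no earlier sharp distributional rate, convergence in total variation, or large deviation theorem for $M_t$.

### New results

Define the Cheeger constant of the window and a critical exponent by
$$h=\inf_{K\subset W\text{ a body}}\frac{b(K)}{|K|}>0,\qquad \theta_*=\frac ha\in(0,\infty].$$
In the isotropic planar case $b(K)=|\partial K|/\pi$. For the total edge length in the unit disc this gives $\theta_*=2/\pi$.

**Theorem 1 (all dimensions).** As $t\to\infty$, the functions
$$w_t(z)=e^{-z^2V_t/2}\,\mathbb Ee^{zM_t}$$
converge locally uniformly on $\mathbb H=\{\operatorname{Re}z>-\theta_*\}$. The limit $\Psi$ is holomorphic, nonconstant, and positive on $(-\theta_*,\infty)$. Near zero, $\Psi(z)=1+\sum_{j\ge3}\gamma_jz^j$. The half-plane is optimal: $w_t(z)\to\infty$ for real $z<-\theta_*$.

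This is mod-Gaussian convergence in the sense of [7, 8].

Let $\mathfrak n$ be the standard normal density and $\mathrm{He}_j=(-1)^j\mathfrak n^{(j)}/\mathfrak n$. Let $\|\cdot\|_{\rm var}$ be the variation norm, $d_{\rm TV}$ half the variation distance, and $d_{\rm K}$ the Kolmogorov distance. We identify densities with measures.

**Theorem 2 (the plane).** Let $d=2$. Then $V_t=\omega\log t+c_W+O(1/t)$ for a constant $c_W$, and the following hold.

**(a) Edgeworth expansion.** For every $N\ge3$,
$$\Big\|\operatorname{Law}\big(M_t/\sqrt{V_t}\big)-\mathfrak n\Big(1+\sum_{j=3}^N\gamma_jV_t^{-j/2}\mathrm{He}_j\Big)\Big\|_{\rm var}=O\big((\log t)^{-(N+1)/2}\big).$$
Hence, if $k\ge3$ is the least index with $\gamma_k\neq0$,
$$d_{\rm TV}\Big(\frac{M_t}{\sqrt{V_t}},\mathcal N\Big)\sim\frac{|\gamma_k|\,\|\mathrm{He}_k\mathfrak n\|_{L^1}}{2(\omega\log t)^{k/2}},\qquad d_{\rm K}\Big(\frac{M_t}{\sqrt{V_t}},\mathcal N\Big)\sim\frac{|\gamma_k|\,\|\mathrm{He}_{k-1}\mathfrak n\|_\infty}{(\omega\log t)^{k/2}}.$$

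**(b) The exponent $3/2$ is attained.** For the total edge length of the isotropic tessellation in a disc, $\gamma_3<0$.

**(c) The normalisation of [2, 3].**
$$d_{\rm TV}\Big(\frac{M_t}{\sqrt{\omega\log t}},\mathcal N\Big)=\frac{|c_W|}{\sqrt{2\pi e}\;\omega\log t}+O\big((\log t)^{-3/2}\big).$$
The constant $c_{\lambda W}$ vanishes for exactly one $\lambda>0$.

**(d) Bounded Brownian coupling.** On an extension of the probability space there is a standard Brownian motion $B$ with
$$\mathbb E\sup_{t\ge1}|M_t-B(\omega\log t)|<\infty .$$

**(e) Large deviations.** For $x>-\theta_*$, $x\ne0$, the probability of $\{M_t\ge xV_t\}$ if $x>0$, or of $\{M_t\le xV_t\}$ if $x<0$, is asymptotic to
$$\frac{\Psi(x)\,e^{-x^2V_t/2}}{|x|\sqrt{2\pi V_t}}.$$
Beyond the critical value the rate is linear: for $x\ge\theta_*$,
$$V_t^{-1}\log\mathbb P(M_t\le-xV_t)\to-\theta_*x+\theta_*^2/2 .$$

By (d), the process $(M_{R^s}/\sqrt{\omega\log R})_{0\le s\le1}$ can be coupled to Brownian motion with expected uniform error $O((\log R)^{-1/2})$. This order is optimal, because $M$ jumps during $[1,2]$ with positive probability and Brownian motion is continuous.

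**Theorem 3 (higher dimensions).** Let $d\ge3$. Then $\mathbb Ee^{z\Xi}=e^{z^2V_\infty/2}\Psi(z)$ on $\mathbb H$, so $\Xi$ is never Gaussian. It has a density $p$ in the Schwartz class, and
$$\Big\|\operatorname{Law}(M_t)-p+\frac{\omega\,t^{2-d}}{2(d-2)}\,p''\Big\|_{\rm var}=O(t^{2-d-1/4}).$$
In particular,
$$d_{\rm TV}(M_t,\Xi)\sim\frac{\omega\|p''\|_{L^1}}{4(d-2)}\,t^{2-d}.$$
Moreover, as $x\to\infty$,
$$x^{-1}\log\mathbb P(\Xi\le-x)\to-\theta_*,\qquad x^{-1}\log\mathbb P(\Xi\ge x)\to-\infty .$$

The central step is Proposition 6, a time-uniform bound for the nonlinear equation satisfied by the Laplace transform. We prove it by contraction for cells of small volume and then by induction on volume. The Cheeger condition supplies the damping that the induction needs.

## 2. Preliminaries

Let $\mathcal K$ be the set of bodies contained in $W$, and let $(\mathcal F_t)$ be the natural filtration. Positive constants $c,C$ may change from line to line. They may depend on $W,\mathcal R,\zeta$, but not on time or on $K\in\mathcal K$. We use three facts.

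**(F1)** Since $\int|J\cap H|\,dH=|J|$ and $\int\phi(J,H)\,dH=a|J|$, the process $M_t(K)$ is a martingale. Its predictable quadratic variation is $\int_0^tQ_s(K)\,ds$, where
$$Q_t(K)=\sum_{J\in Y_t(K)}\int\phi(J,H)^2\,dH$$
(see [3, Proposition 1]).

**(F2)** A compact convex set $L\subset K$ is first cut at the constant rate $b(L)$. It is therefore uncut at time $t$ with probability $e^{-tb(L)}$. Since the rate is constant, conditioning on this event simply suppresses, until time $t$, the cuts of the cell containing $L$ by hyperplanes in $[L]$. We write $\mathbb P^L$ for the law of the process with these cuts suppressed.

**(F3)** For every nonnegative measurable $f$, the mean of $\sum_{J\in Y_t(K)}f(J)$ equals the corresponding mean for the partition of $K$ by a Poisson hyperplane process of intensity $t\Lambda$ [2, Theorem 1].

### Moment estimates

Let $A_t(K)$ be the unweighted area of all cuts up to time $t$, and let $m=\sup_H|W\cap H|$. For $\theta\ge0$, convexity gives $\sum_J\int(e^{\theta|J\cap H|}-1)\,dH\le|K|(e^{\theta m}-1)/m$. The exponential supermartingale then gives
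$$\mathbb Ee^{\theta A_t(K)}\le\exp\big(t|K|(e^{\theta m}-1)/m\big).\tag{2}$$
So the Laplace transforms below are entire, and our uses of Dynkin's formula are justified. Put $\Sigma_t=\sum_{J\in Y_t}|\partial J|=|\partial W|+2A_t$.

By (F1) and (F2), as in [2],
$$\dot V_t(K)=\mathbb EQ_t(K)=\int\zeta(H)^2\iint_{(K\cap H)^2}e^{-t\|x-y\|}\,dx\,dy\,dH.\tag{3}$$
This equals $\int\zeta(u)^2\int_{u^\perp}e^{-t\|y\|}|K\cap(K-y)|\,dy\,\mathcal R(du)$. Since $|K\setminus(K-y)|\le|y||\partial K|$,
$$v|K|t^{1-d}-C|\partial K|t^{-d}\le\dot V_t(K)\le v|K|t^{1-d}.\tag{4}$$
This proves the expansion of $V_t$ in Theorem 2.

For a function $f$ on $\mathcal K$, put $\Delta f(K,H)=f(K)-f(K^+)-f(K^-)$. We claim that
$$0\le\Delta V_t(K,H)\le C|K|\qquad\text{for all }t.\tag{5}$$
By (3), $\Delta V_t$ is nonnegative and at most
$$C\int\!\int_{K^+\cap H'}\int_{K^-\cap H'}|x-y|^{-1}\,dx\,dy\,dH'.$$
It suffices to bound the inner double integral by $C|K\cap H'|$. For $d\ge3$ this follows from local integrability of $|x|^{-1}$ in $\mathbb R^{d-1}$. For $d=2$ the two sets are adjacent segments, and $\int_0^\alpha\int_0^\beta(x+y)^{-1}dx\,dy\le2\sqrt{\alpha\beta}\le\alpha+\beta$.

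The conditional variance of $M_t-M_s$ given $\mathcal F_s$ is $V_{s,t}=\sum_{J\in Y_s}V_{t-s}(J)$. By (4) and (5), for $0<\rho\le t-s$,
$$\int_\rho^{t-s}(\omega r^{1-d}-C\Sigma_sr^{-d})\,dr\le V_{s,t}\le V_t.\tag{6}$$
Taking $\rho=s$ gives
$$0\le V_t-V_{s,t}\le C(\log s+\Sigma_s/s)\qquad(2\le s\le t/2).\tag{7}$$

We have $b(\operatorname{conv}(x_0,\dots,x_n))\ge\frac1n\sum_i\|x_i-x_0\|$. Hence (F2) gives
$$\mathbb E\sum_{J\in Y_t(K)}\int|J\cap H|^{n+1}dH\le\frac{C_n|K|}{(1+t)^{n(d-1)}},\qquad \mathbb E\sum_{J\in Y_t(K)}|J|^2=\iint_{K^2}e^{-t\|x-y\|}dx\,dy.\tag{8}$$
Write $T_t(K)=\sum_{J\in Y_t(K)}\int|J\cap H|^3dH$.

**Lemma 4.** For $t\ge1$, $\ \|Q_t-\omega t^{1-d}\|_{L^2}+\|T_t\|_{L^2}\le Ct^{1/2-d}$.

*Proof.* We may assume $t\ge4$. By Cauchy–Schwarz, $T_t^2\le|W|\sum_J\int|J\cap H|^5dH$ and $Q_t(K)^2\le|K|T_t(K)$. So (8) gives $\|T_t\|_{L^2}\le Ct^{2-2d}$ and $\mathbb EQ_t(K)^2\le C|K|^2t^{2-2d}$.

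Put $s=\sqrt t$. The cells of $Y_s$ evolve independently, so
$$\mathbb E\operatorname{Var}(Q_t\mid\mathcal F_s)\le Ct^{2-2d}\,\mathbb E\sum_{J\in Y_s}|J|^2\le Ct^{2-2d}s^{-d}\le Ct^{1-2d}.$$
By (4), $|\mathbb E[Q_t\mid\mathcal F_s]-\omega t^{1-d}|\le C(s+\Sigma_s)t^{-d}$. Finally, $\|\Sigma_s\|_{L^2}\le Cs$ by (2). ∎

**Lemma 5.** For $K\in\mathcal K$, $s\ge1$ and $0<D\le1$, the probability that $Y_s(K)$ has a cell of diameter greater than $D$ is at most $C(s/D)^de^{-csD}$.

*Proof.* Take an $\varepsilon D$-net of $W$ with $O(D^{-d})$ points, where $\varepsilon$ is a small constant. Let $x,y$ be net points at distance at least $D/2$. The hyperplanes separating their $\varepsilon D$-balls have measure at least $\|x-y\|-2\varepsilon D\ge cD$.

If a Poisson hyperplane process of intensity $s\Lambda$ separates every such pair of balls, all its cells in $K$ have diameter at most $D$. This fails with probability at most $CD^{-2d}e^{-csD}$. Since $n$ hyperplanes create at most $(n+1)^d$ cells, Cauchy–Schwarz bounds the mean number of large Poisson cells by $C(s/D)^de^{-csD}$. Now apply (F3). ∎

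## 3. The Laplace transform

Put $F_t(K)=\mathbb Ee^{zM_t(K)}$ and $w_t(K;z)=e^{-z^2V_t(K)/2}F_t(K)$. Let $\psi(x)=e^x-1-x$. Conditioning on the first cut gives
$$\dot F_t(K)=-(b(K)+za|K|)F_t(K)+\int_{[K]}e^{z\phi}F_t(K^+)F_t(K^-)\,dH,\qquad F_0=1,\tag{9}$$
where $\phi=\phi(K,H)$.

**Proposition 6.** Let $Z\subset\mathbb H$ be compact. For all $t\ge0$, $K\in\mathcal K$ and $z\in Z$,
$$|w_t(K;z)-1|\le C_Z|K|.$$
If $z\in Z$ is real, then also $|\log w_t(K;z)|\le C_Z|K|$.

*Proof.* Constants in this proof may depend on $Z$.

**Step 1: small volume.** We work on $\mathcal K_\eta=\{K\in\mathcal K:|K|\le\eta\}$, with $\eta\le1$ to be chosen. This class is closed under cutting. The semigroup $P_tf(K)=\mathbb E\sum_{J\in Y_t(K)}f(J)$ has the bounded generator $\mathcal Lf(K)=-\int_{[K]}\Delta f\,dH$. By (F1), $V_t=\int_0^tP_sq\,ds$ with $q=\int\phi^2dH$, so $\dot V_t=\mathcal LV_t+q$.

Consider measurable functions $g:[0,\infty)\times\mathcal K_\eta\to\mathbb C$ with finite norm $\|g\|_*=\sup_{t,K}|g_t(K)|/|K|$. Define
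$$N[g]_t(K)=\int_{[K]}\Big(\psi\big(z\phi-\tfrac{z^2}2\Delta V_t-\Delta g_t\big)-\tfrac{z^2}2\phi^2\Big)dH,\qquad(\mathcal Tg)_t=\int_0^tP_{t-s}N[g]_s\,ds.$$
The function $f(\xi)=\psi(z\phi-\xi)-z^2\phi^2/2$ satisfies $|f(0)|\le C|\phi|^3$, and $|f'(\xi)|\le C(|\phi|+|\xi|)$ for $|\xi|\le1$.

Let $R\ge1$ and $\|g\|_*,\|\tilde g\|_*\le R$. By (5), the values of $\xi$ that occur satisfy $|\xi|\le CR|K|$, which is at most $1$ if $\eta$ is small in terms of $R$. Using $\int|\phi|\,dH\le|K|$ and $b(K)\le b(W)$, we get
$$|N[g]_t(K)|\le C\int|\phi|^3dH+CR^2|K|^2,$$
$$|N[g]_t(K)-N[\tilde g]_t(K)|\le CR\|g-\tilde g\|_*|K|^2.$$
By (8), $\int_0^\infty\mathbb ET_s(K)\,ds\le C|K|$ and
$$\int_0^\infty P_s(|\cdot|^2)(K)\,ds=\iint_{K^2}\frac{dx\,dy}{\|x-y\|}\le C|K|^{2-1/d}\le C\sqrt\eta\,|K|.$$
Here the first inequality compares the inner integral with that over a ball of volume $|K|$. Therefore, with $C'\ge1$ independent of $R$ and $\eta$,
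$$\|\mathcal Tg\|_*\le C'(1+R^2\sqrt\eta),\qquad\|\mathcal Tg-\mathcal T\tilde g\|_*\le C'R\sqrt\eta\,\|g-\tilde g\|_*.$$
Take $R=2C'$ and then $\eta$ small. Then $\mathcal T$ is a contraction of the ball of radius $R$.

Its fixed point solves $\dot g=\mathcal Lg+N[g]$ with $g_0=0$, in integrated form. So $G=z^2V/2+g$ solves $\dot G=\int_{[K]}(e^{z\phi-\Delta G}-1-z\phi)\,dH$, and $e^G$ solves (9). Both $e^G$ and $F$ are bounded on $[0,T]\times\mathcal K_\eta$ for each $T$, so they coincide by Gronwall's inequality. Thus $w_t(K;z)=e^{g_t(K)}$ with $|g_t(K)|\le R|K|$. This proves both claims on $\mathcal K_\eta$.

**Step 2: upper bound for larger volume.** We suppress $z$ from the notation. By (9),
$$\dot w_t(K)=-\beta_t(K)w_t(K)+\int_{[K]}e^{z\phi-z^2\Delta V_t/2}\,w_t(K^+)w_t(K^-)\,dH,\tag{10}$$
where $\beta_t(K)=b(K)+za|K|+z^2\dot V_t(K)/2$. The exponent in the integral is bounded, by (5). By (4) and the definition of $h$,
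$$\operatorname{Re}\beta_t(K)\ge|K|\big(h+a\operatorname{Re}z-|z|^2vt^{1-d}/2\big).$$
Since $Z\subset\mathbb H$ is compact, there are $t_0,\gamma>0$ such that $\operatorname{Re}\beta_t(K)\ge\gamma$ for $t\ge t_0$ and $|K|\ge\eta$.

For $0<\delta\le\eta$, call a cut *unbalanced* if one piece has volume less than $\delta$. A cap whose height is a fraction $\lambda$ of the width of $K$ contains a translate of $\lambda K$. So for $|K|\ge\eta$, the unbalanced cuts have measure at most $2b(K)(\delta/\eta)^{1/d}$.

Let $B_j(T)$ be the supremum of $|w_t(K)|$ over $t\le T$, $z\in Z$ and $|K|\le\eta+j\delta$. It is finite by (2), and $B_0(T)\le e^{R}$. If $|K|\le\eta+(j+1)\delta$, both pieces of a balanced cut have volume at most $\eta+j\delta$. Variation of constants in (10), started at time $t_0$, gives
$$B_{j+1}(T)\le C+\frac C\gamma\Big((\delta/\eta)^{1/d}e^{R}B_{j+1}(T)+B_j(T)^2\Big),$$
with $C$ independent of $\delta$, $j$ and $T$.

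Choose $\delta$ so small that the coefficient of $B_{j+1}(T)$ on the right is at most $1/2$, and that $2(\delta/\eta)^{1/d}\le1/2$. By induction, $\sup_TB_j(T)<\infty$ for each $j$. Finitely many steps cover $\mathcal K$. Since the bodies not covered by Step 1 have volume at least $\eta$, the first claim follows.

**Step 3: lower bound.** For real $z$, the integrand in (10) is positive and $\beta_t(K)\le C$. Suppose $w_t\ge c_j>0$ for all $t$ on bodies of volume at most $\eta+j\delta$. For $\eta\le|K|\le\eta+(j+1)\delta$, the balanced cuts have measure at least $h\eta/2$. Hence $\dot w_t(K)\ge-Cw_t(K)+c\,c_j^2$. Since $w_0=1$, we get $w_t(K)\ge\min(1,c\,c_j^2/C)$. Induction gives a uniform positive lower bound, and the second claim follows. ∎

Note that $w_t(K;z)=1+O(z^3)$ as $z\to0$. Apply Proposition 6 with the unit ball as window, then the Schwarz lemma, then (1). This gives $\varepsilon_0>0$ such that, for all $t$,
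$$|\log w_t(J;z)|\le C|z|^3D^{2d-3}|J|\quad\text{if }\operatorname{diam}J\le D\text{ and }|z|D^{d-1}\le\varepsilon_0.\tag{11}$$
We will combine this with the branching identity
$$\mathbb E[e^{z(M_t-M_s)}\mid\mathcal F_s]=e^{z^2V_{s,t}/2}\prod_{J\in Y_s}w_{t-s}(J;z).\tag{12}$$

Lower deviations are produced by leaving a near-minimiser of the Cheeger ratio uncut.

**Lemma 7.** Suppose $a>0$ and $\theta>\theta_*$. There is $\lambda>0$ such that, for all large $x$ and $s=\lambda x$,
$$\mathbb P(M_s\le-x,\ \Sigma_s\le Cs)\ge e^{-\theta x}.$$

*Proof.* Choose $K\in\mathcal K$ and $\lambda$ with $\lambda a|K|>1$ and $\lambda b(K)<\theta$. Under $\mathbb P^K$, let $J_r$ be the cell containing $K$ at time $r$. Then
$$M_s+\int_0^s\int_{[K]}\phi(J_r,H)\,dH\,dr\tag{13}$$
is a martingale with variance at most $Cs$. The inner integral equals $a|J_r|-\int_{[J_r]\setminus[K]}\phi(J_r,H)\,dH$. It is thus at least $a|K|-m(b(J_r)-b(K))$.

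The cell $J_r$ is cut out of $W$ by the hyperplanes that arrive by time $r$ in a Poisson process on the complement of $[K]$. As $r\to\infty$, these hyperplanes almost surely accumulate at every supporting hyperplane of $K$ with normal in $\operatorname{supp}\mathcal R$. So the widths of $J_r$ in these directions decrease to those of $K$, and $b(J_r)\downarrow b(K)$.

It follows that $\mathbb P^K(M_s\le-x)\to1$. Also $\mathbb E^KA_s\le s|W|$. By Markov's inequality, the event in the lemma has $\mathbb P^K$-probability at least $1/2$ for large $x$. Multiply by $e^{-sb(K)}$ and use (F2). ∎

### Proof of Theorem 1

**Convergence.** Dynkin's formula gives
$$\partial_t\,\mathbb Ee^{zM_t}=\mathbb E\Big[e^{zM_t}\sum_{J\in Y_t}\int\psi(z\phi(J,H))\,dH\Big].\tag{14}$$
So for small $|z|$,
$$\dot w_t(z)=e^{-z^2V_t/2}\,\mathbb E\big[e^{zM_t}\big(\tfrac{z^2}2(Q_t-\mathbb EQ_t)+O(T_t)\big)\big].$$
Cauchy–Schwarz, Proposition 6 and Lemma 4 bound this by $Ce^{3|z|^2V_t/2}t^{-3/2}$ for $t\ge1$. Since $V_t\le C+\omega\log t$, there is $\varepsilon_1>0$ such that $w_t$ has a limit $\Psi$ on $|z|\le\varepsilon_1$, with
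$$|w_t(z)-\Psi(z)|\le Ct^{-1/4}\qquad(|z|\le\varepsilon_1).\tag{15}$$
Proposition 6 and Vitali's theorem extend the convergence to $\mathbb H$. Proposition 6 also gives positivity on $(-\theta_*,\infty)$. The Taylor series has the stated form because $w_t(z)=1+O(z^3)$.

**Optimality.** If $z<-\theta_*$, choose $\theta\in(\theta_*,|z|)$. Lemma 7 gives $\mathbb Ee^{zM_t}\ge e^{(|z|-\theta)t/\lambda}$ for large $t$, whereas $V_t=O(\log t)$.

**$\Psi$ is nonconstant.** We adapt the parallel-cuts event of [2, §5.3]. Translate $W$ so that it contains the ball of radius $2\rho$ about the origin, for some $\rho>0$. Since $a\ge0$ and $\int\zeta^2d\mathcal R>0$, we have $\mathcal R(\zeta\ge c)>0$ for some $c$.

Fix a small $\varepsilon>0$. By the pigeonhole principle, for each $n$ there is $U_n\subset\{\zeta\ge c\}$ of diameter at most $\varepsilon/n$ with $\mathcal R(U_n)\ge c'n^{1-d}$. Consider the families
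$$\mathcal H_j=\{H(u,r):u\in U_n,\ (j-\tfrac12)\rho/n\le r\le j\rho/n\},\qquad1\le j\le n.$$
If $\varepsilon$ is small, hyperplanes from different families do not meet in $W$.

Let $E_n$ be the event that exactly $n$ cuts occur by time $1$, one from each family. Along such a history the total jump rate is at most $(n+1)b(W)$. Hence
$$\mathbb P(E_n)\ge e^{-(n+1)b(W)}\prod_j\Lambda(\mathcal H_j)\ge e^{-Cn\log n}\qquad(n\ge2).$$
On $E_n$ all cuts are full sections of $W$, so $M_1\ge cn-C$.

For large $\theta$ take $n=\lceil\theta^2\rceil$, $s=\theta^4$ and $D=\theta^{-3}$. Given $\mathcal F_1$, on $E_n$, the following hold together with probability at least $1/2$:

* all cells of $Y_s$ have diameter at most $D$ (Lemma 5, applied to each of the $n+1$ cells);
* $\Sigma_s\le Cs$ (Markov's inequality);
* $M_s-M_1\ge-3\sqrt{V_s}$ (Chebyshev's inequality and (6)).

On this event apply (12), (11) and (7), and let $t\to\infty$. We obtain
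$$\log\Psi(\theta)\ge-Cn\log n+\theta\big(cn-C-3\sqrt{V_s}\big)-C\theta^2\log s-C\ge c\theta^3-C\theta^2\log\theta.$$
So $\Psi(\theta)\to\infty$. ∎

## 4. Smoothing

Let $\mu_t$ be the law of $M_t$ and $\hat\mu_t(y)=\mathbb Ee^{iyM_t}$. Put $\kappa=1/(8d)$. Let $\mathcal G_s$ be the event that $\Sigma_s\le C_1s$ and all cells of $Y_s$ have diameter at most $s^{\kappa-1}$. For a large constant $C_1$, (2) and Lemma 5 give
$$\mathbb P(\mathcal G_s^c)\le Ce^{-cs^\kappa}.$$

**Lemma 8.** There are $c_0,\alpha>0$ such that, with $y_t=c_0t^{d-5/4}$,
$$|\hat\mu_t(y)|\le Ce^{-c|y|^\alpha}\qquad(|y|\le y_t).$$
If $d=2$, then for each $\varepsilon>0$ there is $c_\varepsilon>0$ with $\int_{\varepsilon\le|y|\le y_t}|\hat\mu_t|^2\,dy=O(t^{-c_\varepsilon})$.

*Proof.* Apply (6) with $\rho=C_2s$, for a large constant $C_2$. On $\mathcal G_s$, for $t\ge3C_2s$,
$$V_{s,t}\ge I:=\frac\omega2\int_{C_2s}^{t-s}r^{1-d}dr\ge cs^{2-d}.$$
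Let $D=s^{\kappa-1}$ and $|y|\le s^{d-5/4}$. As $s\to\infty$ we have $|y|D^{d-1}\to0$ and $|y|D^{2d-3}=o(s^{2-d})$, because $(2d-3)\kappa<1/4$. So for large $s$, (11) and (12) give
$$|\hat\mu_t(y)|\le Ce^{-cs^\kappa}+e^{-y^2I/4}.$$
For the first claim we may assume that $|y|$ is large, and we choose $s^{d-5/4}=|y|$. Then $t\ge3C_2s$ if $c_0$ is small, and $y^2I\ge cs^{d-1/2}$.

For the second claim choose $s=\sqrt t$, so that $I\ge c\log t$. This covers $\varepsilon\le|y|\le t^{3/8}$, and the first claim covers the remaining range. ∎

The law $\mu_t$ has atoms, so the highest frequencies need a different argument. We use the classical device of splitting off a smooth component; compare [9].

**Lemma 9.** For large $t$, $\mu_t=\nu_t+\tilde\nu_t$ with nonnegative measures satisfying
$$\tilde\nu_t(\mathbb R)+\int_{|y|>y_t}|\hat\nu_t(y)|^2dy\le Ce^{-ct^\kappa}.$$

*Proof.* Put $\tau=t^{1-\kappa}$, $s=t-\tau$, $D=s^{\kappa-1}$ and $\rho=|W|/(2C_1s)$. Then $1\le\tau D\le2$ for large $t$. Condition on $\mathcal F_s$ and assume $\mathcal G_s$.

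Call a cell *fat* if its inradius is at least $\rho$. The volume of a convex body is at most its inradius times its surface area. So the fat cells have total volume at least $|W|/2$, and there are at least $cD^{-d}$ of them.

Since $\operatorname{supp}\mathcal R$ spans $\mathbb R^d$, we can fix sets $U_1,U_2$ of positive $\mathcal R$-measure such that $|\zeta|\ge c$ on $U_2$ and $|\langle u_1,u_2\rangle|\le1-c$ for $u_i\in U_i$. Let $J$ be fat, with incentre at the origin. Take $H_i=H(u_i,r_i)$ with $u_i\in U_i$ and $|r_i|\le\varepsilon\rho$. The constant $\varepsilon\le1/2$ is chosen so that $H_1\cap H_2$ always meets the ball of radius $\rho/2$.

Suppose $J$ is cut by $H_1$, and then one of the pieces $J^\pm$ is cut by $H_2$. For fixed $u_1,u_2,r_2$, the total contribution is
$$f_\pm(r_1)=\zeta(u_1)|J\cap H_1|+\zeta(u_2)|J^\pm\cap H_2|.$$
The $r_1$-derivatives of $|J^+\cap H_2|$ and $|J^-\cap H_2|$ are opposite and have constant sign. Their modulus lies between $c\rho^{d-2}$ and $CD^{d-2}$. Considering $f_+-f_-$, we see that one of $f_\pm$ changes by at least $\ell=c\rho^{d-1}$ between $r_1=-\varepsilon\rho$ and $r_1=\varepsilon\rho$.

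By Brunn's theorem, $|J\cap H_1|^{1/(d-1)}$ is concave in $r_1\in[-\rho,\rho]$, with values in $[0,D]$. So both $f_\pm$ are Lipschitz on $[-\varepsilon\rho,\varepsilon\rho]$ with constant $\Gamma=CD^{d-1}/\rho$. The image of Lebesgue measure under a $\Gamma$-Lipschitz function dominates $\Gamma^{-1}$ times Lebesgue measure on its range.

The probability that exactly these two cuts occur in $J$ during time $\tau$ is at least
$$\tfrac12\tau^2e^{-3\tau D}\,\mathcal R(du_1)\,dr_1\,\mathcal R(du_2)\,dr_2.$$
Let $\mathcal U$ be the uniform law on $[0,\ell]$. Integrating first over $r_1$, we find that the law of $S_\tau(J)$ dominates $\pi_0\,(\mathcal U*\chi_J)$ for some probability measure $\chi_J$, where
$$\pi_0=c\tau^2\rho\ell/\Gamma\ge c(\rho/D)^{d+1}\ge ct^{-(d+1)\kappa}.$$

Thus each fat cell independently uses this component with probability $\pi_0$. The expected number that do is at least $ct^{d-(2d+1)\kappa}\ge ct^{3/2}$. By the Chernoff bound, at least $n=\lceil t\rceil$ of them do, except with probability $Ce^{-ct}$.

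Let $\nu_t$ be the part of $\mu_t$ on which this event and $\mathcal G_s$ both occur. The remainder has the required small mass, and $|\hat\nu_t|\le|\hat{\mathcal U}|^n$. For $|y|>y_t$ we have $\ell|y|\ge ct^{-1/4}$, so $|\hat{\mathcal U}(y)|\le\exp(-ct^{-1/2})$. Together with $\int|\hat{\mathcal U}|^2=2\pi/\ell$, this proves the lemma. ∎

In particular $\nu_t$ has an $L^2$ density, and $|\hat\mu_t-\hat\nu_t|\le\tilde\nu_t(\mathbb R)$. Apply Cauchy–Schwarz on $[-X,X]$ and then Plancherel's theorem. For $f\in L^1\cap L^2$ and $1\le X\le t$ we get
$$\|\mu_t-f\|_{\rm var}\le\mathbb P(|M_t|>X)+\int_{|x|>X}|f|+\sqrt X\,\big\|\hat\mu_t\mathbf 1_{[-y_t,y_t]}-\hat f\big\|_{L^2}+Ce^{-ct^\kappa}.\tag{16}$$

## 5. Proof of Theorem 2

### Parts (a) and (c)

Put $\sigma^2=V_t$ and
$$f(x)=\sigma^{-1}\mathfrak n(x/\sigma)\Big(1+\sum_{j=3}^N\gamma_j\sigma^{-j}\mathrm{He}_j(x/\sigma)\Big).$$
Then $\hat f(y)=e^{-\sigma^2y^2/2}\big(1+\sum_{j=3}^N\gamma_j(iy)^j\big)$. By (15), for $|y|\le\varepsilon_1$,
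$$|\hat\mu_t(y)-\hat f(y)|\le C_Ne^{-\sigma^2y^2/2}\big(t^{-1/4}+|y|^{N+1}\big).$$
By Lemma 8, the range $|y|>\varepsilon_1$ contributes $O(t^{-c})$ to the $L^2$ norm in (16). That norm is therefore $O(\sigma^{-N-3/2})$.

Take $X=\sigma^2$. The first two terms in (16) are $O(t^{-c})$, by Proposition 6 with the Chernoff bound and by the form of $f$. Hence $\|\mu_t-f\|_{\rm var}=O(\sigma^{-N-1/2})$.

Apply this with $N+1$ in place of $N$ and discard the last term, whose norm is $O(\sigma^{-N-1})$. This proves the expansion. The index $k$ exists because $\Psi$ is nonconstant, and the two asymptotic formulas follow by taking $N=k$.

For (c), repeat the argument with $\sigma^2=\omega\log t$. Then (15) holds for $e^{-z^2\sigma^2/2}\mathbb Ee^{zM_t}$, with limit $e^{c_Wz^2/2}\Psi(z)$. The first correction term is now $c_W\mathrm{He}_2\mathfrak n/(2\sigma^2)$, and $\|\mathrm{He}_2\mathfrak n\|_{L^1}=4/\sqrt{2\pi e}$. Finally, (1) gives $c_{\lambda W}=\lambda^2(c_W+\omega\log\lambda)$.

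### Part (b)

Here $\zeta\equiv1$ and $b$ is the perimeter divided by $\pi$. Comparing coefficients of $z^3$ in (14) gives
$$6\gamma_3=\lim_{t\to\infty}\mathbb EM_t^3=\int_0^\infty\big(\mathbb ET_t+3\,\mathbb E[M_tQ_t]\big)dt.$$
Write $\ell_H=|W\cap H|$ and $b(xyz)=b(\operatorname{conv}(x,y,z))$. By (F2),
$$\int_0^\infty\mathbb ET_t\,dt=\int\!\iiint_{(W\cap H)^3}\frac{dx\,dy\,dz}{b(xyz)}\,dH=\frac{3\pi}2\int\ell_H^2\,dH.$$

Let $L$ be the segment from $x$ to $y$. Under $\mathbb P^L$, a point $z$ lies in the cell containing $L$ at time $r$ with probability $e^{-r(b(xyz)-\|x-y\|)}$. The martingale (13), with $L$ in place of $K$, gives
$$\mathbb E[M_t;\,L\text{ uncut at time }t]=-e^{-t\|x-y\|}\int_0^t\int_{[L]}\int_{W\cap H'}e^{-r(b(xyz)-\|x-y\|)}\,dz\,dH'\,dr.$$
Integrating over $t$, $x$, $y$ and $H$ yields
$$-\int_0^\infty\mathbb E[M_tQ_t]\,dt=\int dH\iint_{(W\cap H)^2}dx\,dy\int_{[L]}\frac{dH'}{\|x-y\|}\int_{W\cap H'}\frac{dz}{b(xyz)}.\tag{17}$$

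The measure $dH'/\|x-y\|$ is a probability on $[L]$, under which the crossing point $q=H'\cap L$ is uniform on $L$. Let $q$ divide the chord $W\cap H'$ into lengths $\alpha,\beta$. The triangle inequality gives $b(xyz)\le\frac2\pi(|x-y|+|z-q|)$. So the innermost integral in (17) is at least
$$\frac\pi2\log\Big[\Big(1+\frac\alpha{|x-y|}\Big)\Big(1+\frac\beta{|x-y|}\Big)\Big]\ge\pi\log\Big(1+\frac{\sqrt{\alpha\beta}}{|x-y|}\Big).$$

Let $U,U',\xi\in[0,1]$ be the relative positions of $x,y,q$ on the chord $W\cap H$. Thus $U,U'$ are independent and uniform, and $\xi$ is uniform between them. The intersecting chords theorem gives $\alpha\beta=\ell_H^2\,\xi(1-\xi)$. Also
$$\mathbb E\frac{|U-U'|}{\sqrt{\xi(1-\xi)}}=\int_0^1\frac{2r(1-r)}{\sqrt{r(1-r)}}\,dr=\frac\pi4.$$
Since $r\mapsto\log(1+1/r)$ is convex, Jensen's inequality bounds (17) below by $\pi\log(1+4/\pi)\int\ell_H^2\,dH$. Therefore
$$6\gamma_3\le3\pi\big(\tfrac12-\log(1+4/\pi)\big)\int\ell_H^2\,dH<0.$$

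### Part (d)

We couple block by block, in the spirit of [10]. For $j\ge0$ put
$$s_j=\exp(j^{1/3}),\qquad\tau_j=\omega\log(s_{j+1}/s_j),\qquad X_j=M_{s_{j+1}}-M_{s_j}.$$
Then $\sum_j\tau_j^2<\infty$. For a $1$-Lipschitz function $g$, $0<\varepsilon\le1$ and $r\in[s_j,s_{j+1}]$, let
$$\Phi(r,x)=\mathbb Eg\Big(x+\mathcal N\sqrt{\varepsilon^2+\omega\log(s_{j+1}/r)}\Big).$$
Then $\partial_r\Phi=-\frac\omega{2r}\partial_x^2\Phi$ and $|\partial_x^2\Phi|+|\partial_x^3\Phi|\le C\varepsilon^{-2}$. Dynkin's formula for $\Phi(r,M_r-M_{s_j})$ and Taylor's formula give
$$\big|\mathbb E[g(X_j)\mid\mathcal F_{s_j}]-\mathbb Eg(\sqrt{\tau_j}\,\mathcal N)\big|\le2\varepsilon+\frac C{\varepsilon^2}\int_{s_j}^{s_{j+1}}\mathbb E\big[\,|Q_r-\omega/r|+T_r\bigm|\mathcal F_{s_j}\big]\,dr.$$
The right side does not depend on $g$. So it bounds the $L^1$-Wasserstein distance between the conditional law of $X_j$ and the law of $\sqrt{\tau_j}\,\mathcal N$. For $\varepsilon=s_j^{-1/6}$ its mean is $O(s_j^{-1/6})$, by Lemma 4.

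Apply the conditional quantile coupling successively, using independent auxiliary uniform variables at atoms. This gives independent centred normal variables $N_j$ of variance $\tau_j$ with
$$\sum_j\mathbb E|X_j-N_j|\le C\sum_js_j^{-1/6}<\infty.$$
Interpolating with independent Brownian bridges gives a Brownian motion with $B(\omega\log s_j)=\sum_{i<j}N_i$.

It remains to control $O_j=\sup_{s_j\le r\le s_{j+1}}|M_r-M_{s_j}|$. The Burkholder–Rosenthal inequality and Lemma 4 give
$$\mathbb EO_j^4\le C\,\mathbb E\Big(\int_{s_j}^{s_{j+1}}Q_r\,dr\Big)^2+Cm\int_{s_j}^{s_{j+1}}\mathbb ET_r\,dr\le C\tau_j^2+C\int_{s_j}^{s_{j+1}}r^{-3/2}dr.$$
This is summable, so $\mathbb E\sup_jO_j<\infty$. The Brownian oscillations have fourth moments $O(\tau_j^2)$ and are handled in the same way. This proves (d).

### Part (e)

The first claim follows the tilting argument of [8]. Fix $x>-\theta_*$, and let $\tilde{\mathbb P}$ have density $e^{xM_t}/\mathbb Ee^{xM_t}$. Under $\tilde{\mathbb P}$, the variable $X=M_t-xV_t$ has characteristic function $e^{-y^2V_t/2}w_t(x+iy)/w_t(x)$.

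Compare its law with the normal law of variance $V_t$ and bounded mean $w_t'(x)/w_t(x)$. By Theorem 1, for each fixed $T$ the two characteristic functions differ by at most $C_Ty^2e^{-y^2V_t/2}$ on $|y|\le T$. Esseen's smoothing inequality bounds the Kolmogorov distance by $C_T/V_t+C/(T\sqrt{V_t})$. Since $T$ is arbitrary, this distance is $o(V_t^{-1/2})$.

For $x>0$, the function $e^{-xr}\mathbf 1_{r\ge0}$ has bounded variation. Hence
$$\mathbb P(M_t\ge xV_t)=w_t(x)e^{-x^2V_t/2}\,\tilde{\mathbb E}[e^{-xX};X\ge0]\sim\frac{\Psi(x)e^{-x^2V_t/2}}{x\sqrt{2\pi V_t}}.$$
The case $x<0$ is symmetric.

Now let $x\ge\theta_*$. The upper bound follows from the Chernoff bound with parameter $z\downarrow-\theta_*$.

For the lower bound, fix $0<y<\theta_*<\theta$. Lemma 7 gives a time $s$ of order $\log t$ and an event $E\in\mathcal F_s$ with $\mathbb P(E)\ge e^{-\theta(x-y)V_t}$, on which $M_s\le-(x-y)V_t$ and $\Sigma_s\le Cs$. By (7), (12) and Proposition 6, for every real $z>-\theta_*$,
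$$V_t^{-1}\log\mathbb E[e^{z(M_t-M_s)}\mid\mathcal F_s]\to z^2/2\qquad\text{uniformly on }E.$$

Tilt the conditional law with a parameter $z\in(-\theta_*,-y)$. Chernoff bounds with nearby parameters show that $(M_t-M_s)/V_t\to z$ in probability under the tilted law, uniformly on $E$. Undoing the tilt gives, on $E$,
$$\mathbb P(M_t-M_s\le-yV_t\mid\mathcal F_s)\ge e^{-(z^2/2+o(1))V_t}.$$
Hence
$$\liminf_{t\to\infty}V_t^{-1}\log\mathbb P(M_t\le-xV_t)\ge-\theta(x-y)-\theta_*^2/2.$$
Let $y\uparrow\theta_*$ and $\theta\downarrow\theta_*$. ∎

## 6. Proof of Theorem 3

By (4), $V_\infty<\infty$, so the martingale $M_t$ converges to $\Xi$. By Proposition 6, the family $(e^{zM_t})_t$ is uniformly integrable for each $z\in\mathbb H$. This gives the formula for $\mathbb Ee^{z\Xi}$. Since $\Psi\not\equiv1$, the variable $\Xi$ is not Gaussian.

**Tails.** The Chernoff bound gives both upper bounds. If $\theta_*<\infty$, the matching lower bound follows from Lemma 7, because (6) and Chebyshev's inequality give $\mathbb P(\Xi-M_s\le2\sqrt{V_\infty}\mid\mathcal F_s)\ge3/4$.

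**Density.** Let $\hat p$ be the characteristic function of $\Xi$. Letting $t\to\infty$ in Lemma 8 gives $|\hat p(y)|\le Ce^{-c|y|^\alpha}$. All derivatives of $\hat p$ are bounded, since $\Xi$ has all moments. On unit intervals we have the interpolation inequality $\|g'\|_\infty\le C(\|g\|_\infty+\|g\|_\infty^{1/2}\|g''\|_\infty^{1/2})$. By induction, all derivatives of $\hat p$ decay faster than any power. So $\hat p$ is the Fourier transform of a Schwartz density $p$.

**Expansion.** For real $x$ we have $|\psi(ix)|\le x^2/2$ and $|\psi(ix)+x^2/2|\le|x|^3/6$. The first inequality, with (14) and (4), gives $|\hat\mu_r(y)-\hat p(y)|\le Cy^2r^{2-d}$. The second, with (14) and Lemma 4, gives for $r\ge1$
$$\partial_r\hat\mu_r(y)=-\tfrac12\omega y^2r^{1-d}\hat\mu_r(y)+O\big((y^2+|y|^3)r^{1/2-d}\big).$$
Replacing $\hat\mu_r$ by $\hat p$ on the right costs $O(y^4r^{3-2d})$, which is $O(y^4r^{-d})$. Put $f=p-\frac{\omega t^{2-d}}{2(d-2)}p''$. Integrating over $r\in[t,\infty)$ yields
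$$|\hat\mu_t(y)-\hat f(y)|\le C(1+y^4)\,t^{3/2-d}.$$

Use this bound for $|y|\le t^{1/20}$. For larger $|y|$, use Lemma 8 and the decay of $\hat p$. The $L^2$ norm in (16) is then $O(t^{9/40+3/2-d})$.

Take $X=t^{1/20}$. The first two terms of (16) decay faster than any power of $t$, by the uniform exponential moments of $M_t$ and the Schwartz property of $p$. Therefore
$$\|\mu_t-f\|_{\rm var}=O(t^{1/40+9/40+3/2-d})=O(t^{2-d-1/4}).$$
Since $p''\not\equiv0$, the asymptotic formula for $d_{\rm TV}(M_t,\Xi)$ follows. ∎
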